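\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

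\title{Reflections of Nichols algebras via two dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Li's reflection theorem for Nichols algebras over
an abelian rigid braided monoidal category $\C$, including the simplicity
of the reflected objects and the existence of the semi-Cartan graph.
The main observation is that the reflection functor is a composite of two
duality functors: that of a rigid category of Yetter--Drinfeld modules, and
that of $\C$. Its construction then needs neither Hopf pairings nor rational
modules.
\end{abstract}

\section{Introduction}

Reflections for Nichols algebras of semisimple Yetter--Drinfeld modules over
a Hopf algebra go back to Andruskiewitsch, Heckenberger and
Schneider~\cite{AHS10}. Heckenberger and Schneider~\cite{HS13} explained them
through a braided equivalence between rational Yetter--Drinfeld modules over
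dually paired Hopf algebras, see also \cite[Chapters~12 and~13]{HS20}.
Barvels, Lentner and Schweigert~\cite{BLS15} built such an equivalence for
dualizable Hopf algebras in any braided category, and Li and Liu~\cite{LL26}
treated the coquasi-Hopf case. Answering a question of Lentner~\cite{Len26},
Li~\cite{Li26} recently obtained the theorem for every essentially small
abelian rigid braided monoidal category $\C$.

To recall it, take simple objects $M_1,\ldots,M_r$ of $\C$ and an index $i$.
Write $\B(M)$ for the Nichols algebra of their direct sum, and put
\[
 A=\B(M_i),\qquad B=\B(M_i^*),\qquad K=\B(M)^{\co A}.
\]
Assume that for each $j\ne i$ the sequence $(\ad M_i)^n(M_j)$, $n\ge0$, has
a last nonzero term $L_j$. The reflected tuple $R_i(M)$ consists of $M_i^*$
and the $L_j$. Then the $L_j$ are simple, and
\begin{equation}\label{eq:main}
 \B(R_i(M))\cong\Omega(K)\#B
\end{equation}
as Hopf algebras in $\Ind(\C)$ \cite[Lemma~5.4 and Theorem~5.7]{Li26}.
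Here $\Omega$ is a braided monoidal functor from Yetter--Drinfeld modules
over $A$ to those over $B$. We reprove this as Theorem~\ref{thm:main}, using
two observations.

The first is that $\Omega$ comes for free. In \cite{Li26} it is built from
transpositions of rational actions, and it passes through co-opposite Hopf
algebras, the inverse braiding and right Yetter--Drinfeld modules.
But $K$ is a direct sum of objects of the category $\Y(A)$ of
Yetter--Drinfeld modules with a finite grading, and $\Y(A)$ is rigid.
So there are two braided monoidal equivalences
\[
 \Y(A)\xleftarrow{\quad\text{dual in }\Y(A)\quad}\Y(A)^{\op}
 \xrightarrow{\quad\text{dual in }\C\quad}\Y(B),
\]
the second of which is mere transport of structure. We show that $\Omega$ is
the inverse of the first followed by the second (Theorem~\ref{thm:omega} and
Remark~\ref{rem:compare}). No module, comodule, Yetter--Drinfeld or coherence
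axiom has to be checked for $\Omega$.

The second observation is that all remaining notions are invariant under
reversing arrows, provided that one works with graded objects of $\C$ and
not in $\Ind(\C)$. A Nichols algebra is a graded bialgebra that is generated
and cogenerated in degree one. It suffices to study generation, because
cogeneration is generation in $\C^{\op}$. One criterion for a bosonization to
be generated in degree one (Proposition~\ref{prop:criterion}) then replaces
the coinvariant theorem, the reconstruction lemma and the analysis of
primitive subobjects in \cite[Sections~4 and~5]{Li26}.

The overall plan, which is to move a Nichols algebra of simple modules through
$\Omega$, is that of Heckenberger and Schneider. The statements in
Section~\ref{sec:coinv} are graded versions of results in
\cite{HS13,HS20,Li26}. Duals of Yetter--Drinfeld modules in braided
categories and the symmetry under reversing arrows are in Bespalov's
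paper~\cite{Bes97}, see also \cite[Section~3]{Sem11}. For the comparison of
Yetter--Drinfeld modules over a finite-dimensional Hopf algebra and over its
dual, see \cite{AG99}. We have not found the above factorization of $\Omega$
in the literature. We construct $\Omega$ only on the modules that occur
in~\eqref{eq:main}, that is, on direct sums of finite graded ones.
Our proofs use no result of \cite{Li26}.

Section~\ref{sec:prelim} recalls the standard facts that we need.
Section~\ref{sec:duality} constructs $\Omega$, Section~\ref{sec:coinv}
proves the criterion, and Section~\ref{sec:refl} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{The ambient category}

Throughout, $\C$ is an essentially small abelian rigid braided monoidal
category with unit $\one$ and braiding $c$. We suppress associativity and
unit constraints. Rigidity makes $\otimes$ exact in each variable.
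The left dual of $X$ is $X^*$, with $\ev_X:X^*\otimes X\to\one$ and
$\coev_X:\one\to X\otimes X^*$. The opposite of a braided category has the
same tensor product, and its braiding $X\otimes Y\to Y\otimes X$ is
$c_{Y,X}$. Thus $\C^{\op}$ satisfies the same hypotheses as $\C$.

Let $\G$ be the category of families $X=(X_d)_{d\in\mathbb Z}$ of objects of
$\C$ with $X_d=0$ for $d\ll0$, and of degree-preserving morphisms.
With $(X\otimes Y)_d=\bigoplus_{p+q=d}X_p\otimes Y_q$ and the braiding induced
by $c$, it is an abelian braided monoidal category with exact tensor product.
Replacing $\C$ by $\C^{\op}$ replaces $\G$ by $\G^{\op}$.
We call $X$ \emph{finite} if almost all $X_d$ vanish. Such an $X$ may be
viewed as an object of $\C$, and it has a dual in $\G$, with
$(X^*)_d=(X_{-d})^*$.

Summing the components is an exact braided monoidal functor
$\G\to\Ind(\C)$, and likewise for $\mathbb N_0^r$-graded objects.
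It therefore preserves Nichols algebras, coinvariants and bosonizations.
This is the only way in which $\Ind(\C)$ enters.

\subsection{Nichols algebras}

Let $\E$ be an abelian braided monoidal category with exact tensor product,
and let $V\in\E$. The tensor algebra $T(V)$ is a graded bialgebra in which
$V$ is primitive. The component $V^{\otimes n}\to V^{\otimes n}$ of type
$(1,\ldots,1)$ of its iterated coproduct is the quantum symmetrizer
$\mathcal S_n$. The Nichols algebra is the graded bialgebra
$\B(V)=T(V)/\bigoplus_n\ker\mathcal S_n$.

Let $H=\bigoplus_{n\ge0}H(n)$ be a graded bialgebra in $\E$ which is
connected, that is, $H(0)=\one$. Then $H$ has an antipode, defined by
recursion on the degree. The antipode is bijective, since the co-opposite
bialgebra is also connected. Iterated product and coproduct give morphisms
\begin{equation}\label{eq:tight}
 H(1)^{\otimes n}\longrightarrow H(n)\longrightarrow H(1)^{\otimes n}.
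\end{equation}
We call $H$ \emph{generated} if the first is an epimorphism for all $n$,
\emph{cogenerated} if the second is a monomorphism for all $n$, and
\emph{tight} if both hold. Tightness is preserved by braided monoidal
equivalences and by passage to $\E^{\op}$.

\begin{lemma}\label{lem:nichols}
$H$ is tight if and only if the identity of $H(1)$ extends to an isomorphism
$\B(H(1))\to H$ of graded Hopf algebras.
\end{lemma}

\begin{proof}
Since $H(1)$ is primitive, the first morphisms in \eqref{eq:tight} form a
bialgebra morphism $q:T(H(1))\to H$. Hence the composite \eqref{eq:tight} is
$\mathcal S_n$. So $H$ is tight exactly when $q$ is an epimorphism with
kernel $\bigoplus_n\ker\mathcal S_n$.
\end{proof}

\subsection{Yetter--Drinfeld modules}\label{sec:yd}

Fix $U\in\C$, placed in degree one, and let $A=\B(U)\in\G$.
A Yetter--Drinfeld module is an object $X\in\G$ with a left $A$-action $\rho$
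and a left $A$-coaction $\delta$ such that
\begin{equation}\label{eq:yd}
\begin{split}
 &(\mu\otimes\rho)(\id\otimes c_{A,A}\otimes\id)(\Delta\otimes\delta)\\
 &\qquad=(\mu\otimes\id)(\id\otimes c_{X,A})(\delta\rho\otimes\id)
 (\id\otimes c_{A,X})(\Delta\otimes\id).
\end{split}
\end{equation}
These modules form an abelian braided monoidal category ${}^A_A\YD(\G)$.
Kernels, cokernels and tensor products are computed in $\G$, and the
braiding is
\begin{equation}\label{eq:sigma}
 \sigma_{X,Z}=(\rho_Z\otimes\id_X)(\id_A\otimes c_{X,Z})
 (\delta_X\otimes\id_Z),
\end{equation}
see \cite[Section~3]{Bes97} or \cite[Section~3.4]{HS20}.
Let $\Y(A)$ be the full subcategory of finite modules.

Write $e_X:U\otimes X\to X$ and $f_X:X\to U\otimes X$ for the components of
$\rho$ and $\delta$ at $A_1=U$. They determine $\rho$ and $\delta$, because
$A$ is tight. As $U$ is primitive, \eqref{eq:yd} restricts on $U\otimes X$ to
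\begin{equation}\label{eq:commutation}
\begin{split}
 \delta e_X={}&(\mu\otimes\id)(\id_U\otimes\delta)
 +(\id_A\otimes e_X)(c_{U,A}\otimes\id)(\id_U\otimes\delta)\\
 &-(\mu\otimes\id)(\id_A\otimes c_{X,U})(\delta\otimes\id_U)c_{U,X}.
\end{split}
\end{equation}

We use the Radford--Majid theorem in the following form
\cite[Theorems~4.1.2 and~4.1.3]{Bes97}, \cite[Theorem~3.10]{BLS15}.
It holds for a Hopf algebra $A$ with bijective antipode in any category $\E$
as above. If $R$ is a Hopf algebra in ${}^A_A\YD(\E)$, then $R\otimes A$ is a
Hopf algebra $R\#A$ with
\begin{equation}\label{eq:smash}
\begin{aligned}
 \mu&=(\mu_R\otimes\mu_A)(\id\otimes\tau\otimes\id),&
 \tau&=(\rho_R\otimes\id)(\id\otimes c_{A,R})(\Delta_A\otimes\id),\\
 \Delta&=(\id\otimes\tau'\otimes\id)(\Delta_R\otimes\Delta_A),&
 \tau'&=(\mu_A\otimes\id)(\id\otimes c_{R,A})(\delta_R\otimes\id).
\end{aligned}
\end{equation}
Conversely, if a Hopf algebra $H$ has a Hopf projection onto a Hopf subalgebra
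$A$, then the right coinvariants $H^{\co A}$ form a Hopf algebra in
${}^A_A\YD(\E)$, and multiplication is an isomorphism $H^{\co A}\#A\to H$.
For $A=\B(U)$ we have $\tau|_{U\otimes R}=e_R\otimes\eta_A+c_{U,R}$.
So $e_R$ is the adjoint action of $U$ in $R\#A$:
\begin{equation}\label{eq:adjoint}
 e_R=(\mu-\mu c)|_{U\otimes R}.
\end{equation}

Now reverse all arrows. This exchanges products with coproducts and actions
with coactions. It leaves \eqref{eq:yd} unchanged, turns $\sigma_{X,Z}$ into
$\sigma_{Z,X}$, and swaps the two lines of \eqref{eq:smash}. Moreover, $A$ is
still the Nichols algebra of $U$, by Lemma~\ref{lem:nichols}. Hence
\begin{equation}\label{eq:op}
 {}^A_A\YD(\G^{\op})={}^A_A\YD(\G)^{\op}
\end{equation}
as braided monoidal categories, and $R\#A$ is the same whether it is formed
over $\C$ or over $\C^{\op}$.

\section{Two dualities and the reflection functor}\label{sec:duality}

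We recall that duality is a braided monoidal equivalence, and apply this fact
once to $\C$ and once to $\Y(A)$.

\begin{lemma}\label{lem:dual}
For a rigid braided monoidal category $\E$ with braiding $c$, the functor
$(-)^*:\E^{\op}\to\E$ is a braided monoidal equivalence with tensor constraint
\[
 \varphi_{X,Z}=c_{Z^*,X^*}^{-1}:X^*\otimes Z^*\longrightarrow
 Z^*\otimes X^*=(X\otimes Z)^*.
\]
\end{lemma}

\begin{proof}
The right dual is a quasi-inverse. Associativity of $\varphi$ is the braid
relation. Since $(c_{Z,X})^*=c_{Z^*,X^*}$, both $(c_{Z,X})^*\varphi_{X,Z}$ and
$\varphi_{Z,X}c_{X^*,Z^*}$ are the identity, so the functor is braided.
\end{proof}

The next lemma is also known \cite{Bes97,Sem11}. We include its proof.

\begin{lemma}\label{lem:rigid}
The category $\Y(A)$ is rigid.
\end{lemma}

\begin{proof}
Let $X\in\Y(A)$. As for any Hopf algebra with bijective antipode, the dual
$X^*$ in $\G$ carries an action and a coaction for which $\ev_X$ and $\coev_X$
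are linear and colinear \cite[Section~2.5]{Bes97}.
Formula \eqref{eq:sigma} defines $\sigma_{V,Z}$ for every comodule $V$ and
module $Z$. It is natural in $V$, and
$\sigma_{V\otimes V',Z}=(\sigma_{V,Z}\otimes\id)(\id\otimes\sigma_{V',Z})$.
If $V$ is also a module, then it satisfies \eqref{eq:yd} if and only if
$\sigma_{V,Z}$ is linear for all $Z$ \cite[Proposition~3.4.5]{HS20}.

The morphism $\sigma_{X,Z}$ is invertible, since it equals $c_{X,Z}$ up to
terms that lower the degree in $X$. Naturality with respect to $\ev_X$ gives
$(\id_Z\otimes\ev_X)(\sigma_{X^*,Z}\otimes\id)(\id\otimes\sigma_{X,Z})
=\ev_X\otimes\id_Z$. Hence
\[
 \sigma_{X^*,Z}=(\ev_X\otimes\id_{Z\otimes X^*})
 (\id_{X^*}\otimes\sigma_{X,Z}^{-1}\otimes\id_{X^*})
 (\id_{X^*\otimes Z}\otimes\coev_X)
\]
is a composite of linear morphisms. So $X^*$ is a left dual of $X$ in $\Y(A)$.
In a braided category, a left dual is also a right dual.
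\end{proof}

\begin{theorem}\label{thm:omega}
Let $B=\B(U^*)$, with $U^*$ in degree one. There is a braided monoidal
equivalence $\Omega:\Y(A)\to\Y(B)$ which does not change underlying objects
and morphisms in $\C$, and satisfies $\Omega(Y)_d=Y_{-d}$.
Its tensor constraint is
\begin{equation}\label{eq:beta}
 \beta_{Y,Y'}=\sigma_{Y',Y}\,c_{Y',Y}^{-1}:
 \Omega(Y)\otimes\Omega(Y')\longrightarrow\Omega(Y\otimes Y').
\end{equation}
The action and coaction on $\Omega(Y)$ are determined by
\begin{equation}\label{eq:omega}
 e_{\Omega Y}=(\ev_U\otimes\id_Y)(\id_{U^*}\otimes f_Y),\qquad
 (\id_Y\otimes\ev_U)(c_{Y,U^*}^{-1}f_{\Omega Y}\otimes\id_U)
 =e_Y\,c_{U,Y}^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:dual} for $\C$, applied in each degree, gives a braided
monoidal equivalence $D:\G^{\op}\to\G$ with $(DX)_d=(X_d)^*$.
The bialgebra $DA$ is tight, with $U^*$ in degree one. By
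Lemma~\ref{lem:nichols} we may identify it with $B$. We do so by the
isomorphism that is $-\id$ on $U^*$. In view of \eqref{eq:op}, transport of
structure along $D$ is a braided monoidal equivalence
\[
 D:\Y(A)^{\op}\longrightarrow\Y(B),\qquad
 e_{DX}=-f_X^*\varphi_{U,X},\quad f_{DX}=-\varphi_{U,X}^{-1}e_X^*,
\]
with tensor constraint given by $c^{-1}$.
By Lemmas~\ref{lem:dual} and~\ref{lem:rigid}, there is a second braided
monoidal equivalence $(-)^*:\Y(A)^{\op}\to\Y(A)$, with tensor constraint given
by $\sigma^{-1}$. Define the braided monoidal equivalence $\Omega$ by
\[
 \Omega\circ(-)^*=D.
\]

It remains to make $\Omega$ explicit. Each $Y\in\Y(A)$ is a left dual of some
$X\in\Y(A)$. Using this dual to compute $DX$, we see that $\Omega(Y)=DX$ is
$Y$ with the grading reversed, and that morphisms are unchanged. Comparing
tensor constraints gives $\sigma_{Y',Y}^{-1}\beta_{Y,Y'}=c_{Y',Y}^{-1}$, which
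is \eqref{eq:beta}.

Let $\pi=\ev_{U\otimes X}(\varphi_{U,X}\otimes\id):
U^*\otimes Y\otimes U\otimes X\to\one$. By naturality of $c$,
\[
 \pi=\ev_X(\id_Y\otimes\ev_U\otimes\id_X)(c_{Y,U^*}^{-1}\otimes\id_{U\otimes X})
 =(\ev_U\otimes\ev_X)(\id_{U^*}\otimes c_{Y,U}\otimes\id_X).
\]
In degree one, colinearity and linearity of $\ev_X:Y\otimes X\to\one$ say that
\begin{align*}
 (\id_U\otimes\ev_X)(f_Y\otimes\id_X)
 &=-(\id_U\otimes\ev_X)(c_{Y,U}\otimes\id_X)(\id_Y\otimes f_X),\\
 \ev_X(e_Y\otimes\id_X)&=-\ev_X(\id_Y\otimes e_X)(c_{U,Y}\otimes\id_X).
\end{align*}
Together with the formulas for $e_{DX}$ and $f_{DX}$, this gives
\begin{align*}
 \ev_X(e_{\Omega Y}\otimes\id_X)&=-\pi(\id_{U^*\otimes Y}\otimes f_X)
 =(\ev_U\otimes\ev_X)(\id_{U^*}\otimes f_Y\otimes\id_X),\\
 \pi(f_{\Omega Y}\otimes\id_{U\otimes X})&=-\ev_X(\id_Y\otimes e_X)
 =\ev_X(e_Yc_{U,Y}^{-1}\otimes\id_X).
\end{align*}
A morphism into $Y$ is determined by its pairing with $X$, so
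\eqref{eq:omega} follows. These equations fix $e_{\Omega Y}$ and, by duality,
$f_{\Omega Y}$. Hence they fix the action and coaction of $B$.
\end{proof}

On direct sums of objects of $\Y(A)$, we apply $\Omega$ and $\beta$ summand by
summand.

\begin{remark}\label{rem:compare}
This is the functor that appears in Li's statement. Objects of $\Y(A)$ are
rational, as $A_n$ acts on them by zero for large $n$. The functor in
\cite[Theorem~3.6]{Li26} also keeps underlying objects and morphisms, and has
tensor constraint \eqref{eq:beta}. It is given by
\[
 \rho^\Omega=(p\otimes\id)(\id\otimes\delta),\qquad
 \delta^\Omega=c_{Y,B}c_{B,Y}(S_B^2\otimes\id)\delta_0,
\]
where $p:B\otimes A\to\one$ is the Hopf pairing extending $\ev_U$, and
$\delta_0$ is defined by
$\rho=(p\,c_{A,B}(S_A\otimes S_B)\otimes\id)(\id\otimes\delta_0)$.
We only have to compare degree-one components. The first equation in
\eqref{eq:omega} is immediate. Both antipodes are $-\id$ in degree one. So the
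component of $\delta^\Omega$ is $c_{Y,U^*}c_{U^*,Y}f_0$, where
$e_Y=(\ev_Uc_{U,U^*}\otimes\id)(\id_U\otimes f_0)$. Naturality of $c$ gives
\[
 (\id\otimes\ev_U)(c_{U^*,Y}f_0\otimes\id_U)c_{U,Y}
 =(\id\otimes\ev_U)c_{U^*\otimes U,Y}(c_{U,U^*}\otimes\id)(\id_U\otimes f_0)
 =e_Y,
\]
which is the second equation in \eqref{eq:omega}.
\end{remark}

\section{Bosonizations and coinvariants}\label{sec:coinv}

We characterize simple graded modules, and decide when a bosonization is a
Nichols algebra. In both cases half of the statement is proved, and the other
half follows by reversing arrows.

Let $X\in{}^A_A\YD(\G)$ be concentrated in nonnegative degrees.
We call $X$ \emph{generated} if the action $A\otimes X_0\to X$ is an
epimorphism. We call it \emph{cogenerated} if the composite
$X\to A\otimes X\to A\otimes X_0$ of the coaction and the projection is a
monomorphism, and \emph{tight} if both hold. Passing to $\C^{\op}$ exchanges
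the two conditions. Subobjects and simplicity refer to ${}^A_A\YD(\G)$, and a
dot denotes an image under the action.

\begin{lemma}\label{lem:simple}
Suppose that $X_0\ne0$. Then $X$ is simple if and only if $X$ is tight and
$X_0$ is simple in $\C$.
\end{lemma}

\begin{proof}
Let $X$ be tight with $X_0$ simple, and let $Z\subseteq X$ be a nonzero
Yetter--Drinfeld subobject. The monomorphism $Z\to A\otimes X_0$ factors
through $A\otimes Z_0$. So $Z_0\ne0$. Hence $Z_0=X_0$, and $Z=X$.

Conversely, let $X$ be simple and $0\ne N\subseteq X_0$. For degree reasons,
$N$ is a subcomodule. By \eqref{eq:commutation}, if $N'$ is a subcomodule then
so is $N'+U\cdot N'$. Iterating, we find that $A\cdot N$ is a Yetter--Drinfeld
subobject, so it equals $X$. Its component of degree zero is $N$. Thus $X_0$
is simple and $X$ is generated. The same argument over $\C^{\op}$ shows that
$X$ is cogenerated.
\end{proof}

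Let $J$ be a finite set, and let $(\epsilon_j)_{j\in J}$ be the standard basis
of $\mathbb Z^J$. Let $R=\bigoplus_{\alpha\in\mathbb N_0^J}R^\alpha$ be an
$\mathbb N_0^J$-graded Hopf algebra in ${}^A_A\YD(\G)$ such that $R^0=\one$ and
each $R^\alpha$ is concentrated in nonnegative degrees. Tightness of $R$
refers to the grading by $|\alpha|=\sum_j\alpha_j$. Give
$(R^\alpha)_d\otimes A_n$ the degree $|\alpha|+d+n$. Then $H=R\#A$ is a
connected graded Hopf algebra with components in $\C$, and
\[
 H(1)=U\oplus W,\qquad W=\bigoplus_{j\in J}(R^{\epsilon_j})_0.
\]

\begin{proposition}\label{prop:criterion}
The Hopf algebra $R\#A$ is tight if and only if the Hopf algebra $R$ and all
the modules $R^{\epsilon_j}$ are tight.
\end{proposition}

\begin{proof}
Let $R'$ be the subalgebra of $R$ generated by $A\cdot W$. It is an
$A$-submodule, because $\mu_R$ is linear. So by \eqref{eq:smash},
$R'\otimes A$ is a subalgebra of $H$ containing $U\oplus W$. Conversely, a
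subalgebra containing $U\oplus W$ contains $A$, and by \eqref{eq:adjoint} it
contains $A\cdot W$. Hence $R'\otimes A$ is the subalgebra generated by $H(1)$.

It follows that $H$ is generated if and only if $R'=R$. The part of $R'$ with
$|\alpha|=1$ is $\bigoplus_jA\cdot(R^{\epsilon_j})_0$. So $R'=R$ if and only if
$R$ and all $R^{\epsilon_j}$ are generated. By Section~\ref{sec:yd}, this
equivalence over $\C^{\op}$ says that $H$ is cogenerated if and only if $R$
and all $R^{\epsilon_j}$ are cogenerated.
\end{proof}

From now on, $M=(M_1,\ldots,M_r)$ is a tuple of nonzero simple objects of
$\C$. Fix $i$, and take $U=M_i$ and $J=\{1,\ldots,r\}\setminus\{i\}$.
The Hopf algebra $\B(M)=\B(\bigoplus_kM_k)$ is $\mathbb N_0^r$-graded, since
the symmetrizers preserve the number of factors $M_k$. The inclusion of $A$
and the projection onto $A$ respect this grading. The Radford--Majid theorem
for $\mathbb N_0^r$-graded objects of $\C$ gives
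\[
 \B(M)\cong K\#A,\qquad K=\B(M)^{\co A}
 =\bigoplus_{\alpha\in\mathbb N_0^J}K^\alpha.
\]
Here $(K^\alpha)_d$ has degree $d$ in $M_i$ and degree $\alpha_j$ in $M_j$.
Put $Q_j=K^{\epsilon_j}$. Comparing components gives $K^0=\one$ and
$(Q_j)_0=M_j$. Let $(\ad M_i)^n(M_j)$ be the image of the iterated adjoint
action $M_i^{\otimes n}\otimes M_j\to\B(M)$.

\begin{corollary}\label{cor:coinv}
The Hopf algebra $K$ is tight, so $K\cong\B(\bigoplus_{j\in J}Q_j)$.
Each $Q_j$ is tight and simple, and $(Q_j)_n=(\ad M_i)^n(M_j)$ for all $n\ge0$.
\end{corollary}

\begin{proof}
As $\B(M)$ is tight, so are $K$ and the $Q_j$, by
Proposition~\ref{prop:criterion}. Now use Lemma~\ref{lem:nichols},
Lemma~\ref{lem:simple} and \eqref{eq:adjoint}.
\end{proof}

\section{Reflections of Nichols algebras}\label{sec:refl}

The reflection theorem follows by applying the criteria of
Section~\ref{sec:coinv} in the opposite direction, with $B=\B(M_i^*)$ in place
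of $A$.

\begin{definition}
We say that $M$ \emph{admits the $i$-th reflection} if for each $j\in J$ there
is a largest $n$ with $(\ad M_i)^n(M_j)\ne0$. Denote it by $m_{ij}$, and put
$L_j=(\ad M_i)^{m_{ij}}(M_j)$. The tuple $R_i(M)$ has $M_i^*$ in position $i$
and $L_j$ in position $j\in J$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume that $M$ admits the $i$-th reflection. Then all $K^\alpha$ lie in
$\Y(A)$, and all components of $R_i(M)$ are simple in $\C$. The inclusions of
$M_i^*$ and of the $L_j$ extend uniquely to an isomorphism
\[
 \Theta_i:\B(R_i(M))\longrightarrow
 \Omega\bigl(\B(M)^{\co\B(M_i)}\bigr)\#\B(M_i^*)
\]
of Hopf algebras in $\Ind(\C)$.
\end{theorem}

\begin{proof}
Put $t(\alpha)=\sum_{j\in J}\alpha_jm_{ij}$. By Corollary~\ref{cor:coinv},
$Q_j$ lives in degrees $0,\ldots,m_{ij}$, and $K$ is generated by the $Q_j$.
So $K^\alpha$ lives in degrees $0,\ldots,t(\alpha)$, and $K$ is a tight graded
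Hopf algebra in $\Y(A)$. By Theorem~\ref{thm:omega}, $R=\Omega(K)$ is a tight
graded Hopf algebra in $\Y(B)$, and each $R^{\epsilon_j}=\Omega(Q_j)$ is simple.

Shift the degrees of $R^\alpha$ by $t(\alpha)$, so that
\begin{equation}\label{eq:reverse}
 (R^\alpha)_d=(K^\alpha)_{t(\alpha)-d}.
\end{equation}
Since $t$ is additive, all structure morphisms still preserve degrees. Now
each $R^\alpha$ is concentrated in nonnegative degrees, and
$(R^{\epsilon_j})_0=L_j\ne0$. By Lemma~\ref{lem:simple}, $L_j$ is simple and
$R^{\epsilon_j}$ is tight. The object $M_i^*$ is simple by Lemma~\ref{lem:dual}.

By Proposition~\ref{prop:criterion}, $R\#B$ is tight. Its component of degree
one is $M_i^*\oplus\bigoplus_{j\in J}L_j$, so Lemma~\ref{lem:nichols} yields
$\Theta_i$. No other algebra morphism extends the inclusions, because a
Nichols algebra is generated in degree one.
\end{proof}

\begin{corollary}\label{cor:involution}
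In this situation $N=R_i(M)$ admits the $i$-th reflection, with the same
integers $m_{ij}$, and $R_i(N)\cong M$ componentwise.
\end{corollary}

\begin{proof}
The isomorphism $\Theta_i$ respects adjoint actions, and $R^{\epsilon_j}$ is
generated. So \eqref{eq:adjoint} and \eqref{eq:reverse} give
\[
 (\ad N_i)^n(N_j)\cong(R^{\epsilon_j})_n=(Q_j)_{m_{ij}-n}\qquad(n\ge0).
\]
This is $M_j$ for $n=m_{ij}$ and zero for $n>m_{ij}$. Finally,
$M_i^{**}\cong M_i$, since left and right duals agree in a braided category.
\end{proof}

\begin{remark}
Suppose that every finite sequence of reflections can be applied to $M$.
Let $\mathcal X$ be the set of isomorphism classes of the resulting tuples.
For $[P]\in\mathcal X$, set $a_{ii}^{[P]}=2$ and $a_{ij}^{[P]}=-m_{ij}(P)$ for
$i\ne j$. Form $Q_j$ for the tuple $P$ and the index $i$. Since $Q_j$ is
tight, $(Q_j)_1$ is isomorphic to the image of $f_{Q_j}e_{Q_j}$ on
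$P_i\otimes P_j$. By \eqref{eq:commutation}, this morphism is
$\id-c_{P_j,P_i}c_{P_i,P_j}$. Thus $a_{ij}^{[P]}=0$ exactly when $c_{P_i,P_j}$
and $c_{P_j,P_i}$ are mutually inverse, a condition symmetric in $i$ and $j$.
So $(a_{ij}^{[P]})$ is a generalized Cartan matrix. By
Corollary~\ref{cor:involution}, $R_i$ induces an involution of $\mathcal X$ that
preserves the $i$-th row. These are the axioms of a semi-Cartan graph
\cite[Definition~9.1.1]{HS20}, and the graph is connected by construction.
This recovers \cite[Remark~5.9]{Li26}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG99}
N.~Andruskiewitsch and M.~Gra\~na,
\emph{Braided Hopf algebras over non abelian finite groups},
Bol. Acad. Nac. Cienc. (C\'ordoba) \textbf{63} (1999), 45--78.

\bibitem{AHS10}
N.~Andruskiewitsch, I.~Heckenberger and H.-J.~Schneider,
\emph{The Nichols algebra of a semisimple Yetter--Drinfeld module},
Amer. J. Math. \textbf{132} (2010), 1493--1547.

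\bibitem{BLS15}
A.~Barvels, S.~Lentner and C.~Schweigert,
\emph{Partially dualized Hopf algebras have equivalent Yetter--Drinfel'd
modules}, J. Algebra \textbf{430} (2015), 303--342.

\bibitem{Bes97}
Yu.~N.~Bespalov,
\emph{Crossed modules and quantum groups in braided categories},
Appl. Categ. Structures \textbf{5} (1997), 155--204.
Numbering as in arXiv:q-alg/9510013.

\bibitem{HS13}
I.~Heckenberger and H.-J.~Schneider,
\emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf
algebras}, Adv. Math. \textbf{244} (2013), 354--394.

\bibitem{HS20}
I.~Heckenberger and H.-J.~Schneider,
\emph{Hopf algebras and root systems},
Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem{Len26}
S.~D.~Lentner,
\emph{Lecture notes on Nichols algebras}, arXiv:2602.00651.

\bibitem{Li26}
B.~Li,
\emph{Reflections of Nichols algebras in braided monoidal categories},
arXiv:2611.08900.

\bibitem{LL26}
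B.~Li and G.~Liu,
\emph{Reflection theory and Cartan graphs of Nichols algebras over
coquasi-Hopf algebras}, arXiv:2602.07946.

\bibitem{Sem11}
A.~M.~Semikhatov,
\emph{Fusion in the entwined category of Yetter--Drinfeld modules of a rank-1
Nichols algebra}, arXiv:1109.5919.

\end{thebibliography}
\end{document}
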